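\documentclass{article}
\usepackage[a4paper, total={6in,9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hw}{\hat w}
\newcommand{\hu}{\hat u}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the tight bounds for\\ minimum $\ell_1$-norm interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

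\begin{abstract}
We give a short, self-contained proof of the theorem of Wang, Donhauser and Yang
that basis pursuit has prediction error $(1+o(1))\,\sigma^2/\log(d/n)$ for
isotropic Gaussian features and a sparse ground truth. The key observation is
that a suitable sum of the primal and dual solutions has a density at most
$O(\sqrt n)$ times the standard Gaussian density. The upper and the lower bound
then follow together by soft-thresholding a Gaussian vector. We recover the
theorem in full, under weaker assumptions and with a smaller error term.
\end{abstract}

\section{Introduction}

An estimator that fits $n$ noisy samples exactly can predict well if the
dimension $d$ is much larger than $n$. For the min-$\ell_2$-norm interpolator,
this can be studied through an explicit formula \cite{BLLT20}. No such formula
is available for the min-$\ell_1$-norm interpolator, known as basis pursuit
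(BP, \cite{CDS98}). For isotropic Gaussian features, early work placed its
prediction error between the orders $\sigma^2/\log(d/n)$ \cite{MVSS20} and
$\sigma^2$ \cite{Woj10,CLvdG22}. Wang, Donhauser and Yang \cite{WDY22} proved
that the former is the true rate, with leading constant one.

The two proofs of this theorem that we know of both need substantial machinery.
The original one follows the uniform convergence approach of \cite{KZSS21}. It
uses the (Convex) Gaussian Minimax Theorem ((C)GMT, \cite{Gor88,TOH15}) to
produce three auxiliary programs, and analyzes them through fine estimates on
Gaussian order statistics. The recent proof of Kur and Pathak \cite{KP26} avoids
the CGMT. It goes through the geometry of the symmetric Gaussian polytope and
relies on Fleury's description of its facets \cite{Fle12}.

Yet the rate has a simple explanation. Asymptotic theory \cite{LW21,SLL26}
suggests that BP behaves like a soft-thresholded Gaussian vector, with the
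threshold set so that $n$ coordinates survive. The rate is then a
one-dimensional integral. This leads us to ask:
\begin{center}
\emph{Can the soft-thresholding picture be made rigorous directly, for finite $n$ and $d$?}
\end{center}

\paragraph{Contribution.}
We show that it can. From the primal and dual solutions of BP we build a vector
$H$ such that any event is at most $O(\sqrt n)$ times more likely for $H$ than
for a standard Gaussian vector. This inequality holds for every ground truth.
Its proof uses rotational invariance and a change of variables in the plane.
Two textbook concentration bounds then give the theorem of \cite{WDY22}.

\paragraph{Structure of the paper.}
Section~\ref{sec:main} states the result. Section~\ref{sec:sketch} outlines the
argument and relates it to earlier work. Section~\ref{sec:proof} contains the
proof, except for two routine points treated in Appendix~\ref{app}.
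Sections~\ref{sec:future} and~\ref{sec:conclusion} give open directions and a
summary.

\section{Main result}\label{sec:main}

Let $X\in\RR^{n\times d}$ have independent $\NN(0,1)$ entries, let
$\xi\sim\NN(0,\sigma^2I_n)$ be independent of $X$, and let $y=Xw^*+\xi$ for a
fixed $w^*\in\RR^d$. The BP estimator is
\[
  \hw=\argmin_w\norm{w}_1\quad\text{subject to}\quad Xw=y,
\]
and its prediction error equals $\norm{\hw-w^*}_2^2$. Throughout, we write
\[
  L=\log(d/n)\qquad\text{and}\qquad r=\frac{1}{L-\frac12\log L}.
\]

\begin{theorem}\label{thm:main}
There are universal constants $\kappa,c_1,c_2>0$ with the following property.
If $n\ge2$, $d\ge\kappa n$ and $\norm{w^*}_0\le n/L^4$, then
\[
  \Bigl|\,\norm{\hw-w^*}_2^2-\sigma^2r\,\Bigr|\le c_1\frac{\sigma^2}{L^2}
\]
with probability at least $1-c_2\sqrt n\,\exp\bigl(-n/(2L^3)\bigr)$.
\end{theorem}

This implies \cite[Theorem~1]{WDY22}, even without the term $d\exp(-cn)$ in the
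failure probability given there.

\begin{corollary}\label{cor:wdy}
For all $\kappa_1,\kappa_3,\kappa_4>0$ there are $\kappa_2,c>0$ such that the
following holds. If $\norm{w^*}_0\le\kappa_1n/L^5$, $n\ge\kappa_2$ and
$\kappa_3n\log(n)^2\le d\le\exp(\kappa_4n^{1/5})$, then
\[
  \Bigl|\,\norm{\hw-w^*}_2^2-\frac{\sigma^2}{L}\,\Bigr|\le c\,\frac{\sigma^2}{L^{3/2}}
\]
with probability at least $1-\exp(-n/L^5)$.
\end{corollary}

\begin{proof}
Taking $\kappa_2$ large makes $L$ large, so Theorem~\ref{thm:main} applies, and
$r=1/L+O(L^{-3/2})$. Since $n/L^3\ge n^{2/5}/\kappa_4^3$, the failure
probability is at most $\exp(-n/(4L^3))\le\exp(-n/L^5)$ for large $\kappa_2$.
\end{proof}

\paragraph{The second-order term.}
The expansion $r=1/L+\log L/(2L^2)+O(L^{-2})$ of the risk is due to Kur and
Pathak \cite{KP26}. They state it for $n\log(n)^C<d<\exp(n^c)$ with $c<1/6$, and
for sparsity $O(n/L^C)$. Our range of $d$ is wider, while the failure
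probability they state, $\exp(-\Omega(n/L^2))$, is smaller than ours.

\section{Proof sketch}\label{sec:sketch}

Take $\sigma=1$ and write $v=\hw-w^*$. The proof has two steps.

\subsection{Reduction to a Gaussian vector}

Optimality of $\hw$ gives a unit vector $\hu\in\RR^n$ with $X^\top\hu=\tau z$,
where $\tau>0$ and $z$ is a subgradient of the $\ell_1$-norm at $\hw$. Consider
\begin{equation}\label{eq:h}
  h=sv+\tau z,\qquad\text{where}\quad s=\sqrt{\frac{n}{1+\norm{v}_2^2}}.
\end{equation}
We append one coordinate to $h$ and show that the resulting vector $H$ has a
density at most $O(\sqrt n)$ times the Gaussian one. Once the sign pattern of
$\hw$ is fixed, the primal and dual solutions are given by linear equations, and
the density can be computed. There are exponentially many sign patterns.
However, convexity forces different patterns to put $H$ in disjoint regions, so
nothing is lost in summing over them.

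\paragraph{Related ideas.}
The vector $w^*+h/s$ is an analogue for BP of the debiased Lasso, which is known
to be approximately Gaussian \cite{JM18,CMW23}. Zhou \cite{Zho14} computes the
joint density of the Lasso and its subgradient for a fixed design. Summing over
faces is classical for random polytopes \cite{DT09,Fle12}. Closest in spirit to
our reduction is conic integral geometry, which expresses statistics of Gaussian
conic programs through the projection of a Gaussian vector onto a cone
\cite{AB12,ALMT14}. Indeed, our definition \eqref{eq:H} of $H$ is a Moreau
decomposition, for a cone that depends on the data. We use no result from these
works, and we have not found Proposition~\ref{prop:dom} in the literature.

\subsection{Finding the threshold by counting}

Outside the support of $w^*$, the vector $sv$ is $h$ soft-thresholded at level
$\tau$. Since $\hw$ has exactly $n$ nonzero entries, about $n$ entries of $h$
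exceed $\tau$ in absolute value. For a Gaussian vector this forces
$\tau^2\approx2/r$. The overshoots above $\tau$ are nearly exponential with mean
$1/\tau$, so $\norm{sv}_2^2\approx2n/\tau^2\approx nr$, which gives
$\norm{v}_2^2\approx r$.

This calibration of the threshold is not new. Li and Wei \cite{LW21} obtain it
by approximate message passing when $d/n$ converges. Su, Li and Liu \cite{SLL26}
obtain it from the CGMT for $w^*=0$, and deduce the asymptotic order of the risk
from the same truncated Gaussian moment.

\paragraph{Comparison to \cite{WDY22} and \cite{KP26}.}
The proof in \cite{WDY22} locates $\hw$ through the optimal value of an
$\ell_1$-minimization. It needs that value to relative precision $L^{-2}$ in
order to get the risk to relative precision $L^{-1/2}$. It also needs the a
priori bound $\norm{v}_2=O(\sigma)$ from \cite{CLvdG22}. We locate $\hw$ through
the size of its support, which is known exactly. This removes the a priori
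bound, the (C)GMT, the parametric path and the order statistics, and only the
leading term of each Gaussian integral is needed. In contrast to \cite{KP26}, we
need no estimate on the Gaussian polytope or its facets. The ground truth enters
the estimates only through the elementary bounds \eqref{eq:soft}.

\section{Proof of main result}\label{sec:proof}

Section~\ref{subsec:thm} deduces Theorem~\ref{thm:main} from two propositions,
which are proved in Section~\ref{subsec:props}. If $\sigma>0$, dividing $w^*$
and $\xi$ by $\sigma$ reduces the theorem to the case $\sigma=1$, which we now
assume. The case $\sigma=0$ follows by taking a limit
(Appendix~\ref{app:noiseless}).

\paragraph{Notation.}
The standard Gaussian measure on $\RR^m$ is $\gamma_m$ and its density is
$\varphi_m$. The subdifferential $\partial\norm{w}_1$ consists of all
$z\in[-1,1]^d$ with $z_j=\sign(w_j)$ whenever $w_j\ne0$. Soft thresholding is
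the map $\eta_t(x)=\sign(x)(|x|-t)_+$. Both $\sign$ and $\eta_t$ act on vectors
entrywise, and $\sign(0)=0$. All constants implied by $O(\cdot)$ are universal.

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:thm}

\paragraph{Preliminary: Optimality conditions.}
We start from a standard fact, proved in Appendix~\ref{app:kkt}.

\begin{lemma}\label{lm:kkt}
Let $d>n$. Almost surely, $\hw$ is unique, $\norm{\hw}_0=n$, and there are a
unique unit vector $\hu\in\RR^n$, scalar $\tau>0$ and $z\in\partial\norm{\hw}_1$
such that $X^\top\hu=\tau z$.
\end{lemma}

Let $G=[X,-\xi]$, which is an $n\times(d+1)$ standard Gaussian matrix. Define
\begin{equation}\label{eq:H}
  \theta(w)=\frac{(w-w^*,\,1)}{\sqrt{1+\norm{w-w^*}_2^2}}\in\RR^{d+1}
  \qquad\text{and}\qquad
  H=\sqrt n\,\theta(\hw)+G^\top\hu .
\end{equation}
The map $w\mapsto\theta(w)$ is injective, its values are unit vectors, and
$Xw=y$ is equivalent to $G\theta(w)=0$. The first $d$ coordinates of $H$ form
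the vector $h$ in \eqref{eq:h}.

\begin{proposition}[Gaussian domination]\label{prop:dom}
There is a universal constant $C$ such that, for all $2\le n<d$, all
$w^*\in\RR^d$ and all Borel sets $A\subset\RR^{d+1}$,
\[
  \PP(H\in A)\le C\sqrt n\;\gamma_{d+1}(A).
\]
\end{proposition}

\begin{proposition}[Thresholding a Gaussian vector]\label{prop:soft}
Let $d\ge\kappa n$ for a large enough universal constant $\kappa$, and let
$n\ge L^3$. There is a Borel set $B\subset\RR^d$ with
$\gamma_d(B)\le8\exp(-n/(2L^3))$ such that, for all $g\notin B$ and all $t>0$,
\[
  \bigl|\,\norm{\eta_t(g)}_0-n\,\bigr|\le\frac{n}{2L}
  \quad\Longrightarrow\quad
  t^2\le2L\ \text{ and }\ \norm{\eta_t(g)}_2=\sqrt{nr}\,\bigl(1+O(1/L)\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge L^3$, since otherwise the claim is vacuous for $c_2\ge2$.
Let $k=\norm{w^*}_0$, and recall that $v=\hw-w^*$ and $h=sv+\tau z$.

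If $w^*_j=0$, then $h_j=s\hw_j+\tau z_j$, and so $\eta_\tau(h_j)=s\hw_j=sv_j$.
For each of the other $k$ indices, both $sv_j$ and $\eta_\tau(h_j)$ lie within
$\tau$ of $h_j$. As $\norm{\hw}_0=n$, we obtain
\begin{equation}\label{eq:soft}
  \bigl|\,\norm{\eta_\tau(h)}_0-n\,\bigr|\le k
  \qquad\text{and}\qquad
  \norm{sv-\eta_\tau(h)}_2\le2\tau\sqrt k .
\end{equation}

By Proposition~\ref{prop:dom} with $A=B\times\RR$, we have $h\notin B$ with
probability at least $1-8C\sqrt n\exp(-n/(2L^3))$. On this event
Proposition~\ref{prop:soft} applies with $t=\tau$, because
$k\le n/L^4\le n/(2L)$. In particular
$2\tau\sqrt k\le\sqrt{8n/L^3}=O(\sqrt{nr}/L)$, and therefore
\[
  \frac{\norm{v}_2^2}{1+\norm{v}_2^2}=\frac{\norm{sv}_2^2}{n}
  =r\,\bigl(1+O(1/L)\bigr).
\]
Since $r=O(1/L)$ and $L$ is large, this gives $\norm{v}_2^2=r+O(L^{-2})$.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:dom} and~\ref{prop:soft}}\label{subsec:props}

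\subsubsection{A density bound for fixed subspaces}

We first prove a version of Proposition~\ref{prop:dom} that involves no
optimization. Fix subspaces $E\subset F\subset\RR^{d+1}$ of dimensions $n-1$ and
$n+1$. Almost surely, $F\cap\ker G$ is a line in $\RR^{d+1}$ and $(GE)^\perp$ is
a line in $\RR^n$. Choose unit vectors
\[
  p\in F\cap\ker G\qquad\text{and}\qquad u\in(GE)^\perp,
\]
deciding their signs by two fair coins, independent of each other and of $G$.

\begin{lemma}\label{lm:fixed}
The vector $\sqrt n\,p+G^\top u$ has a density bounded by $K_n\varphi_{d+1}$,
where $K_n=O(\sqrt n)$ depends only on $n$.
\end{lemma}

\begin{proof}
By rotational invariance, we may assume that $E$ and $F$ are spanned by the
first $n-1$ and the first $n+1$ coordinate vectors. Split $G=[G_1,G_2,G_3]$ into
blocks of $n-1$, $2$ and $d-n$ columns. Correspondingly,
\[
  p=(p_1,p_2,0)\qquad\text{and}\qquad G^\top u=(0,b,g).
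\]
Apart from the coins, $u$ depends only on $G_1$, and $p$ only on $(G_1,G_2)$.
Hence $b=G_2^\top u\sim\NN(0,I_2)$ is independent of $(G_1,u)$, and
$g=G_3^\top u\sim\NN(0,I_{d-n})$ is independent of $(p,b)$.

We have $\ip{b}{p_2}=\ip{u}{Gp}=0$, and $p_2\ne0$ because $G_1$ is injective. So
\[
  \nu:=\frac{p_2}{\norm{p_2}_2}=\delta\,\frac{Jb}{\norm{b}_2},
\]
where $J$ is the rotation of the plane by $\pi/2$ and $\delta=\pm1$. Because of
the coin used for $p$, the sign $\delta$ is independent of $(G,u)$.

\medskip\noindent
\emph{Step 1: $p_1$ is uniform on the unit ball of $\RR^{n-1}$.}
This is Archimedes' theorem on projecting a sphere. By rotational invariance,
$p$ is uniform on the unit sphere of $F$. Thus the law of $p_1$ is rotation
invariant and $\norm{p_1}_2^2\sim\mathrm{Beta}(\frac{n-1}{2},1)$, that is,
$\PP(\norm{p_1}_2\le a)=a^{n-1}$ for $a\in[0,1]$.

\medskip\noindent
\emph{Step 2: $p_1$ is independent of $(b,\delta)$.}
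Condition on $(G_1,u,b,\delta)$, which fixes $\nu$. The two columns of
$G_2-ub^\top=(I-uu^\top)G_2$ are still independent standard Gaussian vectors in
$u^\perp$, the range of $G_1$. Hence $G_2\nu=(G_2-ub^\top)\nu$ is a standard
Gaussian vector in that range. It determines $p_1$ through the equation $Gp=0$,
which reads
\[
  G_1\,\frac{p_1}{\sqrt{1-\norm{p_1}_2^2}}=-G_2\nu .
\]
So the conditional law of $p_1$ depends only on $G_1$, and $G_1$ is independent
of $(b,\delta)$.

\medskip\noindent
\emph{Step 3: A change of variables in the plane.}
The three blocks of $\sqrt n\,p+G^\top u$ are
\[
  x_1=\sqrt n\,p_1,\qquad
  x_2=b+\ell\,\delta\,\frac{Jb}{\norm{b}_2},\qquad
  x_3=g,\qquad\text{where }\ell=\sqrt{n-\norm{x_1}_2^2}.
\]
By Step~1, $x_1$ is uniform on a ball of volume
$V_n=(\pi n)^{(n-1)/2}/\Gamma(\frac{n+1}{2})$. By Step~2, $b$ is standard
Gaussian given $(x_1,\delta)$. In polar coordinates, the map $b\mapsto x_2$ is
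\[
  (\rho,\alpha)\longmapsto
  \Bigl(\sqrt{\rho^2+\ell^2},\ \alpha+\delta\arctan(\ell/\rho)\Bigr).
\]
It is injective and preserves the area element $\frac12\,d(\rho^2)\,d\alpha$.
Given $(x_1,\delta)$, the density of $x_2$ is therefore
$\frac{1}{2\pi}\exp(-(\norm{x_2}_2^2-\ell^2)/2)$ if $\norm{x_2}_2>\ell$, and zero
otherwise. Consequently, the density of $x=(x_1,x_2,x_3)$ is at most
\[
  \frac{1}{V_n}\cdot\frac{1}{2\pi}
  \exp\Bigl(\frac{n-\norm{x_1}_2^2-\norm{x_2}_2^2}{2}\Bigr)\cdot\varphi_{d-n}(x_3)
  =K_n\,\varphi_{d+1}(x),
\]
where $K_n=e^{n/2}(2/n)^{(n-1)/2}\,\Gamma(\frac{n+1}{2})$. Stirling's formula
gives $K_n/\sqrt{\pi n}\to1$.
\end{proof}

\subsubsection{Summing over sign patterns: Proof of Proposition~\ref{prop:dom}}

Let $\eps$ range over the vectors in $\{-1,0,1\}^d$ with exactly $n$ nonzero
entries.

\paragraph{Step 1: Different sign patterns give disjoint regions.}
Let $D_\eps$ be the set of all vectors $\sqrt n\,\theta(w)+q$ such that
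\[
  \sign(w)=\eps\qquad\text{and}\qquad
  q=t\,\bigl(\zeta,\,-\ip{\zeta}{w-w^*}\bigr)
  \quad\text{for some }t>0,\ \zeta\in\partial\norm{w}_1 .
\]
This set is a continuous image of a countable union of compact sets, so it is
Borel. Since $\xi=X(\hw-w^*)$, we have $G^\top\hu=\tau(z,-\ip{z}{\hw-w^*})$.
Thus $H\in D_\eps$ whenever $\sign(\hw)=\eps$.

For $w$ and $q$ as above and any $w'\in\RR^d$, the number $\ip{q}{\theta(w')}$
is a positive multiple of $\ip{\zeta}{w'-w}\le\norm{w'}_1-\norm{w}_1$. In
particular, $\ip{q}{\theta(w)}=0$. Now suppose that a vector has two
representations $\sqrt n\,\theta(w)+q=\sqrt n\,\theta(w')+q'$, labelled so that
$\norm{w'}_1\le\norm{w}_1$. Taking the inner product with $\theta(w')$ gives
\[
  \sqrt n=\sqrt n\,\ip{\theta(w)}{\theta(w')}+\ip{q}{\theta(w')}
  \le\sqrt n\,\ip{\theta(w)}{\theta(w')}.
\]
The unit vectors $\theta(w)$ and $\theta(w')$ must then coincide, so $w=w'$.
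Hence the sets $D_\eps$ are pairwise disjoint.

\paragraph{Step 2: Applying Lemma~\ref{lm:fixed}.}
Let $H_\eps$ be the vector of Lemma~\ref{lm:fixed} for the deterministic
subspaces
\begin{align*}
  E_\eps&=\{(x,0):\ \supp x\subset\supp\eps,\ \ip{\eps}{x}=0\},\\
  F_\eps&=\{(x-aw^*,a):\ \supp x\subset\supp\eps,\ a\in\RR\},
\end{align*}
which are nested and have dimensions $n-1$ and $n+1$. Suppose that
$\sign(\hw)=\eps$. Then $\theta(\hw)\in F_\eps\cap\ker G$. Also
$\hu\in(GE_\eps)^\perp$, because $\ip{\hu}{Xx}=\tau\ip{\eps}{x}=0$ for all
$(x,0)\in E_\eps$. So with probability $1/4$ the coins select $p=\theta(\hw)$ and
$u=\hu$, in which case $H_\eps=H\in D_\eps$. By Lemma~\ref{lm:fixed} and Step~1,
\begin{align*}
  \PP(H\in A)=\sum_\eps\PP\bigl(H\in A,\ \sign(\hw)=\eps\bigr)
  &\le4\sum_\eps\PP(H_\eps\in A\cap D_\eps)\\
  &\le4K_n\sum_\eps\gamma_{d+1}(A\cap D_\eps)\le4K_n\,\gamma_{d+1}(A).
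\end{align*}
This proves Proposition~\ref{prop:dom}.\qed

\subsubsection{Concentration: Proof of Proposition~\ref{prop:soft}}

Let $g\sim\NN(0,I_d)$ and $Z\sim\NN(0,1)$. We use two standard inequalities.
\begin{itemize}
\item If $f:\RR^d\to\RR$ is $1$-Lipschitz, then $\operatorname{Var}f(g)\le1$ and
$\PP(|f(g)-\EE f(g)|\ge a)\le2e^{-a^2/2}$ for all $a>0$
\cite[Theorems~3.20 and~5.6]{BLM13}.
\item If $N$ is binomial with mean $\mu$, then
$\PP(|N-\mu|\ge a)\le2e^{-a^2/(3\mu)}$ for $0<a<\mu$
\cite[Corollary~4.6]{MU05}.
\end{itemize}

\paragraph{Step 1: Two deterministic thresholds.}
For $t\ge1$ and $j\in\{0,2\}$, the substitution $|Z|=t+x/t$ and the bounds
$1-a\le e^{-a}\le1$ for $a\ge0$ give
\[
  \EE\bigl[(|Z|-t)^j\,\mathbf 1_{|Z|>t}\bigr]
  =\frac{2\varphi_1(t)}{t^{j+1}}\int_0^\infty x^je^{-x-x^2/(2t^2)}\,dx
  =\frac{2\varphi_1(t)}{t^{j+1}}\bigl(j!+O(t^{-2})\bigr).
\]
Define $t_-<t_+$ by $d\,\PP(|Z|>t_\pm)=n\mp n/L$. Both are large when $\kappa$
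is large. The case $j=0$ gives $t_\pm^2/2+\log t_\pm=L+O(1)$. Hence
$L\le t_\pm^2\le2L$, and in turn $t_\pm^2=2L-\log L+O(1)=2/r+O(1)$. Comparing
the cases $j=2$ and $j=0$ yields
\begin{equation}\label{eq:mean}
  \EE\norm{\eta_{t_\pm}(g)}_2^2
  =d\,\PP(|Z|>t_\pm)\,\frac{2}{t_\pm^2}\,\bigl(1+O(1/L)\bigr)
  =nr\,\bigl(1+O(1/L)\bigr).
\end{equation}

\paragraph{Step 2: Concentration and monotonicity.}
The function $g\mapsto\norm{\eta_{t_\pm}(g)}_2$ is $1$-Lipschitz. By the
variance bound, its mean is within $1$ of the square root of \eqref{eq:mean}.
Take $a=\sqrt{n/L^3}$, which satisfies $1\le a\le\sqrt{nr}/L$. Outside an event
of probability $4e^{-n/(2L^3)}$, we get for both signs
\begin{equation}\label{eq:l2}
  \norm{\eta_{t_\pm}(g)}_2=\sqrt{nr}\,\bigl(1+O(1/L)\bigr).
\end{equation}
The counts $\norm{\eta_{t_\pm}(g)}_0$ are binomial with means $n\mp n/L\le2n$.
Outside an event of probability $4e^{-n/(24L^2)}\le4e^{-n/(2L^3)}$, we
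therefore have
\begin{equation}\label{eq:l0}
  \norm{\eta_{t_+}(g)}_0<n-\frac{n}{2L}
  \qquad\text{and}\qquad
  \norm{\eta_{t_-}(g)}_0>n+\frac{n}{2L}.
\end{equation}
Let $B$ be the union of these two exceptional sets, and let $g\notin B$. Both
$\norm{\eta_t(g)}_0$ and $\norm{\eta_t(g)}_2$ are nonincreasing in $t$. If
$|\norm{\eta_t(g)}_0-n|\le n/(2L)$, then \eqref{eq:l0} forces $t_-<t<t_+$. Thus
$t^2\le2L$, and $\norm{\eta_t(g)}_2$ lies between the two values in
\eqref{eq:l2}. This proves Proposition~\ref{prop:soft}.\qed

\section{Future work}\label{sec:future}

\paragraph{Other signals and norms.}
Proposition~\ref{prop:dom} assumes neither sparsity nor $d\gg n$. It may
therefore yield finite-sample versions of the formulas in \cite{LW21}. The
disjointness argument uses only convexity, which suggests looking for an
analogue for other norms.

\paragraph{Non-Gaussian features.}
Lemma~\ref{lm:fixed} relies on the rotational invariance of the Gaussian law.
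Some restriction on the features is needed, since BP can fail to be consistent
for sub-Gaussian inputs \cite{BS26}. We do not know whether a weaker form of
Proposition~\ref{prop:dom} holds for a wider class of designs.

\section{Conclusion}\label{sec:conclusion}

Up to a factor $O(\sqrt n)$ in probability, basis pursuit with Gaussian features
can be analyzed as the soft thresholding of a Gaussian vector. The threshold is
pinned down by the fact that the estimator has $n$ nonzero entries. These two
facts suffice to prove the matching bounds of \cite{WDY22}.

\appendix

\section{Proof details}\label{app}

\subsection{Proof of Lemma~\ref{lm:kkt}: Optimality conditions}\label{app:kkt}

The following statements hold almost surely.
\begin{enumerate}
\item[(i)] Any $n$ columns of $X$ are linearly independent.
\item[(ii)] No $\lambda\in\RR^n$ satisfies $|(X^\top\lambda)_j|=1$ for $n+1$
indices $j$. Indeed, for each choice of signs, $n$ of these equations determine
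$\lambda$, and the remaining column is independent of that $\lambda$.
\item[(iii)] The vector $y$ is not in the span of any $n-1$ columns of $X$,
since it has a density given $X$.
\end{enumerate}
By linear programming duality, there is one $\lambda\in\RR^n$ such that
$X^\top\lambda\in\partial\norm{w}_1$ for every minimizer $w$. By (ii), all
minimizers are supported in a common set of at most $n$ indices. By (i), the
minimizer is then unique, and by (iii) it has exactly $n$ nonzero entries. The
equations $(X^\top\lambda)_j=\sign(\hw_j)$ for $j\in\supp\hw$ determine
$\lambda$ and show that $\lambda\ne0$. Take $z=X^\top\lambda$,
$\tau=1/\norm{\lambda}_2$ and $\hu=\tau\lambda$.\qed

\subsection{The noiseless case}\label{app:noiseless}

For $\sigma=0$, Theorem~\ref{thm:main} asserts that $\hw=w^*$ with probability
at least $1-\beta$, where $\beta=c_2\sqrt n\exp(-n/(2L^3))$. Let
$\xi_0\sim\NN(0,I_n)$ be independent of $X$, and let $\hw_m$ be the BP estimator
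for the noise $\xi_0/m$. By the case $\sigma=1/m$, and for $\kappa$ large, each
event $\{\norm{\hw_m-w^*}_2\le1/m\}$ has probability at least $1-\beta$. So with
probability at least $1-\beta$, infinitely many of them occur, and
$\hw_m\to w^*$ along a subsequence.

Choose $v_0$ with $Xv_0=\xi_0$. Every $w$ with $Xw=Xw^*$ satisfies
$\norm{\hw_m}_1\le\norm{w+v_0/m}_1$, and in the limit
$\norm{w^*}_1\le\norm{w}_1$. Thus $w^*$ is a minimizer of the noiseless problem.
It is the only one, because the uniqueness argument above uses only (i) and
(ii).\qed

\end{document}
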